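\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\reg}{reg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coregularity of special smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Fano threefold of anti-canonical degree at least $12$ has coregularity $0$. We also determine the coregularity of every member of the $100$ families whose general member was shown to have coregularity $0$ by Avilov, Loginov and Przyjalkowski. In exactly $97$ of these families all members have coregularity $0$. Along the way we find smooth Fano threefolds whose coregularity is not attained on any anti-canonical divisor, which answers a question of the same authors in the negative.
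\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex Fano variety. The \emph{regularity} of $X$ is the largest dimension of the dual complex of a log canonical Calabi--Yau pair $(X,D)$, and its \emph{coregularity} is $\coreg(X)=\dim X-1-\reg(X)$. These notions go back to Shokurov \cite{Sh00} and Moraga \cite{Mo22}. Allowing only $D\in|-K_X|$, one gets the invariants $\reg_1(X)$ and $\coreg_1(X)$.

Smooth Fano threefolds form $105$ families, which we number as in \cite{ALP}. Avilov, Loginov and Przyjalkowski \cite[Theorem 0.1]{ALP} proved that outside the families $1.1$--$1.5$ a general member has coregularity $0$. For $92$ of these $100$ families their result covers all members. The other eight are
\[
1.6,\quad 1.7,\quad 1.8,\quad 1.9,\quad 1.10,\quad 1.11,\quad 2.1,\quad 10.1.
\]
The family $10.1$ reduces to del Pezzo surfaces of degree $1$, and it has members of coregularity $1$, see \cite[\S2]{ALP}. Later Zhakupov \cite{Zh24} showed that each of the $105$ families has a member of coregularity $0$. Recently Alves da Silva, Figueroa, Moraga and Y\'a\~nez \cite[Theorem 1.8]{AFMY} proved that all members of the families $1.8$, $1.9$ and $1.10$ are of cluster type, and so have coregularity $0$. This approach does not extend to the four remaining families: a general member of $1.6$ is not of cluster type \cite[Theorem 1.7]{AFMY}, and general members of $1.7$, $1.11$ and $2.1$ are irrational.

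In this paper we settle these four families, and a part of the family $1.5$.

\begin{theorem}\label{main}
Let $X$ be a smooth Fano threefold, not assumed to be general in its family.
\begin{enumerate}
\item If $X$ belongs to one of the families $1.6$--$1.10$, then $\coreg(X)=\coreg_1(X)=0$.
\item If $X$ belongs to the family $1.5$ and is a double cover of the quintic del Pezzo threefold, then $\coreg(X)=\coreg_1(X)=0$.
\item If $X$ belongs to the family $1.11$ or $2.1$, then $\coreg(X)\in\{0,1\}$, and the value is given by Theorem \ref{main2}. Both values occur in each of the two families.
\end{enumerate}
\end{theorem}

Together with \cite{ALP}, this gives the next statement. The bound in \cite[Corollary 0.2]{ALP} is $24$, and \cite{AFMY} lowers it to $16$.

\begin{corollary}
Every smooth Fano threefold with $(-K_X)^3\geq12$ has coregularity $0$. Among the $100$ families other than $1.1$--$1.5$, exactly three contain a member of positive coregularity, namely $1.11$, $2.1$ and $10.1$.
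\end{corollary}

A member of the family $1.11$ is a smooth hypersurface
\[
V=\{w^2=z^3+f_4(x_0,x_1,x_2)z+f_6(x_0,x_1,x_2)\}\subset\pp(1,1,1,2,3).
\]
A member of the family $2.1$ is the blow up $V_P$ of a smooth fiber of the projection $V\dashrightarrow\pp^2$, taken over a point $P\in\pp^2$. If $f_4=0$, then the sextic curve $\{f_6=0\}$ is smooth. By an \emph{ordinary flex line} we mean a line that meets this curve at some point with multiplicity exactly $3$.

\begin{theorem}\label{main2}
One has $\coreg_1(V)\leq1$ and $\coreg_1(V_P)\leq 1$. If $f_4\neq0$, then $\coreg_1(V)=\coreg_1(V_P)=0$. If $f_4=0$, then the following holds.
\begin{enumerate}
\item $\coreg_1(V)=0$ if and only if the surface $w^2=q^3+f_6$ has a cusp singularity for some quadratic form $q(x_0,x_1,x_2)$.
\item $\coreg(V)=0$ if and only if $\coreg_1(V)=0$ or there is an ordinary flex line.
\item $\coreg_1(V_P)=1$, and $\coreg(V_P)=0$ if and only if $P$ lies on an ordinary flex line.
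\end{enumerate}
\end{theorem}

\begin{corollary}\label{examples}
Let $f_4=0$. If $f_6$ is general, then $\coreg(V)=0$ and $\coreg_1(V)=1$. If $f_6=x_0^6+x_1^6+x_2^6$, then $\coreg(V)=\coreg(V_P)=1$.
\end{corollary}

Thus the equality $\reg(X)=\reg_1(X)$, proposed for smooth Fano varieties in \cite[Question 0.5]{ALP}, fails in dimension $3$. For singular del Pezzo surfaces its failure was observed by Loginov and Trepalin \cite{LT}.

We say nothing new about the families $1.1$--$1.4$. We were also unable to lower the bound from $12$ to $10$. By Theorem \ref{main}, this amounts to the following.

\begin{question}
Does every smooth threefold cut out on $\mathrm{Gr}(2,5)$ by a quadric and two hyperplanes have coregularity $0$?
\end{question}

Our strategy is as follows. As in \cite{ALP}, on a threefold of the main series we use anti-canonical divisors that are double along a line. We show that it suffices to find one such divisor whose trace on the exceptional surface has a node. The hard case is genus $7$, where each line gives only a pencil of traces. If none of them is nodal, we get a complete family of rational elliptic surfaces with complex multiplication. We count the collisions of their sections by Chern classes, and find that the answer is incompatible with the invariance of the height pairing under complex multiplication. To prove Theorem \ref{main2}, we analyze all $2$-complements of coregularity $0$ on $V$ by means of the invariants of binary quartics.

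Section \ref{sec-prelim} contains definitions and a local criterion for coregularity $0$. Sections \ref{sec-main} and \ref{sec-7} prove Theorem \ref{main}(1), and Section \ref{sec-GM} proves Theorem \ref{main}(2). In Section \ref{sec-V1} we prove Theorem \ref{main2} and Corollary \ref{examples}, which give Theorem \ref{main}(3). Section \ref{sec-table} summarizes the results in a table.

\section{Preliminaries}\label{sec-prelim}

We work over $\mathbb{C}$ and follow the terminology of \cite{Ko13}.

\subsection{Complements and coregularity}
An \emph{$l$-complement} on a Fano variety $X$ is a divisor $D\in\frac1l|-lK_X|$ such that $(X,D)$ is lc. Its regularity $\reg(X,D)$ is the dimension of the dual complex of the components of coefficient $1$ in the log pullback of $D$ to a log resolution. Its coregularity is $\dim X-1-\reg(X,D)$. The minimum of the coregularities of all $l$-complements is $\coreg_l(X)$, and $\coreg(X)=\min_l\coreg_l(X)$.

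The coregularity of an lc Calabi--Yau pair is preserved by crepant birational maps, by crepant finite covers, and by adjunction to a normal component of coefficient $1$, see \cite[Chapter 4]{Ko13}.

\begin{theorem}[{\cite[Theorem 4]{FFMP}}]\label{ffmp}
If $X$ is a smooth Fano variety with $\coreg(X)=0$, then $\coreg_2(X)=0$.
\end{theorem}

\subsection{A local criterion}
The next lemma makes it unnecessary to check log canonicity. It is close to Ambro's result that the non-lc locus of a Calabi--Yau pair, if non-empty, meets every lc center \cite{Am14}. We give a direct proof.

\begin{lemma}\label{criterion}
Let $X$ be a smooth Fano threefold, and let $\omega$ be a rational $3$-form with divisor $-D$, where $D$ is effective. Suppose that
\begin{itemize}
\item $\omega$ has a simple pole along a prime divisor $E$ over $X$,
\item its residue has a simple pole along a curve on a smooth model of $E$,
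\item the second residue has a simple pole on the normalization of this curve.
\end{itemize}
Then $(X,D)$ is lc of coregularity $0$.
\end{lemma}

\begin{proof}
Put $U=X\setminus\operatorname{Supp}D$. Choose an snc compactification $(Y,B)$ of $U$ that dominates $X$ and on which $E$ and the curve appear. By assumption, $B$ has a triple point near which $\omega$ is a unit times $dy_1\wedge dy_2\wedge dy_3/(y_1y_2y_3)$. So the integral of $\omega$ over a small torus around this point is non-zero.

Integration over this torus vanishes on $W_5H^3(U)$, hence $\mathrm{Gr}^W_6H^3(U)\neq0$. This quotient has type $(3,3)$, so $H^0(Y,K_Y+B)=F^3H^3(U)\neq0$, see \cite[\S3.2]{De71}. A non-zero form in this space has at most simple poles on $X$, all along $D$. Thus it is a constant multiple of $\omega$. So $\omega$ has only simple poles on $Y$, and $(X,D)$ is lc. The triple point shows that the coregularity is $0$.
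\end{proof}

\section{Fano threefolds of the main series}\label{sec-main}

Let $X$ be a smooth Fano threefold with $\operatorname{Pic}(X)=\mathbb{Z}H$, where $H=-K_X$, and of genus $g\geq7$. These are the families $1.6$--$1.10$. We use the following facts from \cite[Chapter 4]{IP99}. The threefold $X\subset\pp^{g+1}$ is an intersection of quadrics and contains no planes. It contains lines, and the normal bundle of a line is $\oo\oplus\oo(-1)$ or $\oo(1)\oplus\oo(-2)$. We call the line \emph{ordinary} or \emph{special}, respectively.

For a line $L$, let $Y\to X$ be its blow up. The exceptional divisor $E$ is $\mathbb{F}_1$ or $\mathbb{F}_3$, and its negative section $\sigma_L$ corresponds to the first summand of the normal bundle. Put $F=H-2E$, so that $F|_E=-K_E$.

\begin{theorem}[Iskovskikh \cite{Isk89}, see {\cite[\S4.3]{IP99}}]\label{projection}
The divisor $-K_Y$ is nef and big, and the morphism $Y\to\bar Y$ to the anti-canonical model is small. It contracts the strict transforms of the other lines that meet $L$, the curve $\sigma_L$ if $L$ is special, and nothing else. On the flop $Y^+$ the system $|F|$ is free of dimension $g-6$. It defines a del Pezzo fibration over $\pp^1$ if $g=7$, and a conic bundle over $\pp^2$ if $g=8$. If $g=9,10,12$, it defines a birational morphism onto $\pp^3$, a smooth quadric, or the quintic del Pezzo threefold $V_5$, respectively.
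\end{theorem}

Let $\mathcal{C}_L\subset|-K_E|$ be the restriction of $|F|$ to $E$. A member $C\in\mathcal{C}_L$ comes from a divisor $D\in|H|$ of multiplicity $2$ along $L$. The corresponding form has a simple pole along $E$, and its residue has divisor $-C$. We call $C$ \emph{nodal} if $C$, or its log pullback under some blow ups, has an ordinary double point. By Lemma \ref{criterion},
\begin{equation}\label{nodal}
\text{if $\mathcal{C}_L$ has a nodal member for some line $L$, then $\coreg_1(X)=0$.}
\end{equation}

Let $\bar E\subset\bar Y$ and $E^+\subset Y^+$ be the transforms of $E$. We view sections of $F$ as sections of $-K_{\bar Y}$ that vanish on $\bar E$.

\begin{lemma}\label{generate}
The surface $\bar E$ is isomorphic to $E$ if $L$ is ordinary, and to the cone over a twisted cubic if $L$ is special. If the ideal $I$ of $\bar E$ at a singular point of $\bar Y$ has two generators, then it is generated by sections of $F$.
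\end{lemma}

\begin{proof}
We have $h^0(-K_Y)=g$, $h^0(F)=g-5$ and $h^0(E,-K_Y|_E)=5$. So $|-K_Y|$ restricts to a complete system on $E$, which maps $E$ onto a cubic scroll or a cubic cone. This image is normal, and $\bar E$ maps to it finitely and birationally. This proves the first claim.

Since $|F|$ is free on $Y^+$, we have $I\cdot\oo_{Y^+}=\oo(-E^+)$. This sheaf is ample over $\bar Y$, so the two generators map the fiber of $Y^+\to\bar Y$ onto $\pp^1$. If the sections of $F$ did not span $I/\mathfrak{m}I$, they would have a common zero on this fiber.
\end{proof}

\begin{lemma}\label{special}
If $X$ contains a special line $L$, then $\coreg_1(X)=0$.
\end{lemma}

\begin{proof}
The threefold $\bar Y$ is terminal and Gorenstein. So near the vertex of $\bar E$ it is a hypersurface $\{\Phi=0\}\subset\mathbb{C}^4$ of multiplicity $2$. Choose coordinates in which $\bar E$ is the standard cone. Its ideal is generated by a three-dimensional space $\mathcal{N}$ of quadrics, and the quadratic part $Q_0$ of $\Phi$ is a non-zero element of $\mathcal{N}$. Hence $I/\mathfrak{m}I=\mathcal{N}/\mathbb{C}Q_0$. By Lemma \ref{generate}, a general section $s$ of $F$ has as its quadratic part a general element $Q\in\mathcal{N}$, defined modulo $Q_0$.

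Away from the vertex, the corresponding curve $C\in\mathcal{C}_L$ is the zero divisor of the section $d\Phi\wedge ds$ of the determinant of the conormal bundle of $\bar E\subset\mathbb{C}^4$. Pull back by $(a,b)\mapsto(a^3,a^2b,ab^2,b^3)$. Then $dQ_0\wedge dQ$ becomes a quadratic form in $a,b$. The resulting map from $\Lambda^2\mathcal{N}$ to binary quadratic forms is non-zero and $\mathrm{SL}_2$-equivariant, hence bijective. So as $Q$ varies we get a pencil of binary forms, and a general one has distinct roots.

It follows that $C=k\sigma_L+C'$, where $C'$ meets $\sigma_L$ transversally at two points. Since $C\cdot\sigma_L=-1$ and $\sigma_L^2=-3$, we have $k=1$. Now apply \eqref{nodal}.
\end{proof}

\begin{lemma}\label{ordinary}
Assume that all lines on $X$ are ordinary. Then the base points of $\mathcal{C}_L$ correspond bijectively to the lines $L'\neq L$ meeting $L$, by taking the tangent direction of $L'$. A general member of $\mathcal{C}_L$ is smooth. The base scheme is reduced at the point given by $L'$, unless the tangent direction of $L$ lies on $\sigma_{L'}$.
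\end{lemma}

\begin{proof}
The strict transform $\tilde L'$ satisfies $F\cdot\tilde L'=-1$, and $|F|$ has no base points off such curves. Distinct lines give distinct points of $E$, since a plane cannot contain three lines of $X$. As $E\simeq\bar E$, each $\tilde L'$ is a whole fiber of $Y\to\bar Y$.

The normal bundle of $\tilde L'$ is the elementary transform of that of $L'$ in the direction of $L$. It is $\oo\oplus\oo(-2)$ if this direction lies on $\sigma_{L'}$, and $\oo(-1)^{\oplus2}$ otherwise. By \cite[\S5]{Re83}, the quadratic part of the local equation of $\bar Y$ has rank $3$ in the first case and rank $4$ in the second.

Write $\bar E=\{y_1=y_2=0\}$ and $\bar Y=\{y_1A+y_2B=0\}$. A section $\alpha y_1+\beta y_2$ of $F$ cuts out the curve $\alpha B-\beta A=0$ on $\bar E$. By Lemma \ref{generate}, the base ideal of $\mathcal{C}_L$ is generated by $A|_{\bar E}$ and $B|_{\bar E}$. Their linear parts are not both zero if the rank is $3$, and they are independent if the rank is $4$. Together with Bertini's theorem, this proves the lemma.
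\end{proof}

For $g\geq9$ the next statement also follows from \cite{AFMY}.

\begin{proposition}\label{g8}
If $g\geq8$, then $\coreg_1(X)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{special} we may assume that all lines are ordinary. Resolve the base points of $\mathcal{C}_L$. By Lemma \ref{ordinary}, we get a free subsystem $\mathcal{C}'\subset|-K_{E'}|$ on a blow up $E'$ of $E$. On $Y^+$ we have $F^2\cdot(-K)=2g-14$, so
\[
K_{E'}^2=F^2\cdot E^+=2g-14-F^3=2,\ 3,\ 4,\ 5\qquad\text{for}\qquad g=8,\ 9,\ 10,\ 12.
\]
The image of $E^+$ is $\pp^2$, a cubic surface, a quadric section of the quadric, or a hyperplane section of $V_5$. Hence $\dim\mathcal{C}'=K_{E'}^2$, and $\mathcal{C}'$ is the complete anti-canonical system of a weak del Pezzo surface of degree at least $2$.

Such a system has a nodal member, by the argument of \cite[\S3]{LT}. Indeed, after blowing up general points, the anti-canonical model is a double plane branched in a quartic with simple singularities. Take the preimage of a general tangent line to a non-linear component of the quartic. If there is no such component, the quartic has a node, and we take a general line through it. Now apply \eqref{nodal}.
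\end{proof}

\section{Fano threefolds of genus $7$}\label{sec-7}

This section is devoted to the family $1.6$.

\begin{proposition}\label{g7}
If $g=7$, then $\coreg_1(X)=0$.
\end{proposition}

We argue by contradiction. By Lemma \ref{special} and \eqref{nodal}, we assume throughout the section that all lines on $X$ are ordinary and that no $\mathcal{C}_L$ has a nodal member. Then the Hilbert scheme $\Gamma$ of lines is a smooth projective curve. Since $-K_{Y^+}=F+E^+$ is ample over $\pp^1$, the surface $E^+$ dominates $\pp^1$. So each $\mathcal{C}_L$ is a pencil, with base scheme of length $K_E^2=8$.

\subsection{Families of lines}
Consider a non-constant family of lines over a smooth projective curve $B$. Let $\mathcal{L}\to B$ be its ruled surface and $\varphi$ the class of a fiber. We call $d=H^2>0$ the \emph{degree} of the family. Let $N$ be the normal bundle of $\mathcal{L}$ in $X\times B$, and let $N_0\subset N$ be the fiberwise trivial line subbundle. Numerically,
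\begin{equation}\label{chern}
c_1(T_{\mathcal{L}/B})=2H-d\varphi,\qquad c_1(N)=-H+d\varphi,\qquad c_1(N_0)=-d\varphi.
\end{equation}
Only the last formula needs an explanation. The bundle $N_0$ is the pullback of $T_\Gamma$. By Mukai's theorem \cite{Mu89,BKM}, $X$ is a linear section of codimension $7$ of the spinor tenfold. Lines on the tenfold are parametrized by $\mathrm{OGr}(3,10)$, see \cite[\S3]{Ku18}. This variety has dimension $15$ and anti-canonical class $6c_1(\mathcal{U}^\vee)$, where $\mathcal{U}$ is the rank $2$ bundle of the universal line. The curve $\Gamma$ is the zero scheme of a section of $(\mathcal{U}^\vee)^{\oplus7}$, so $K_\Gamma=c_1(\mathcal{U}^\vee)$. This class has degree $d$ on $B$.

Let $\mathcal{I}\subset\Gamma\times\Gamma$ be the set of pairs $(L,L')$ of distinct intersecting lines. It is symmetric, and it is closed. Indeed, a limit of the curves $\tilde L'$ in a family of blow ups $Y$ is an effective cycle of $H$-degree $1$ and anti-canonical degree $0$. By Theorem \ref{projection}, it is again the strict transform of another line meeting $L$.

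\begin{lemma}\label{distinct}
For all but finitely many $L$, the base scheme of $\mathcal{C}_L$ consists of $8$ distinct points, none of which lies on $\sigma_L$.
\end{lemma}

\begin{proof}
By Lemma \ref{ordinary} and symmetry, it suffices to exclude a complete curve of pairs $(L,L')\in\mathcal{I}$ for which the direction of $L'$ lies on $\sigma_L$. Suppose that there is one. Both families of lines are non-constant, since a line meets finitely many others. Let $d,d'$ be their degrees. Let $x=L\cap L'$, and let $e$ be the degree of $x^*H$.

The velocity $\dot x$ lies in $N_0$ modulo $T_L$, so $\dot x\in T_L+T_{L'}$. At a general point, $\dot x$ modulo $T_{L'}$ is the value of a non-zero section of the normal bundle of $L'$. Such a section has no zeros. Hence $\dot x\neq0$, and the direction of $L$ lies on $\sigma_{L'}$. Thus $T_{L'}\simeq N_0$ and $T_L\simeq N_0'$ along $x$. By \eqref{chern} we get $2e-d'=-d$ and $2e-d=-d'$. So $e=0$, which contradicts $\dot x\neq0$.
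\end{proof}

Fix a component of $\Gamma$. Choose a finite cover $B$ of it over which the lines meeting $L$ form eight families $L_1,\dots,L_8$. Let $d,d_1,\dots,d_8$ be the degrees of $L,L_1,\dots,L_8$. The surfaces $E$ form a threefold $\mathcal{E}\to B$, the curves $\sigma_L$ form a divisor $\sigma\subset\mathcal{E}$, and the base points form sections $p_1,\dots,p_8$.

A smooth member of a pencil has a ninth marked point $p_0$, its intersection with $\sigma$. Locally on $B$, choose a family of smooth members, and take the local intersection numbers of $p_i$ and $p_j$ on this surface. Let $n_{ij}\geq0$ be their sum over $B$. It does not depend on the choices. Indeed, $n_{0i}=\sigma\cdot p_i$, and for $i,j\geq1$ the number $n_{ij}$ is the length of $p_i\cap p_j$.

\begin{lemma}\label{numbers}
Put $m_i=\sum_{j\neq0,i}n_{ij}$ for $1\leq i\leq 8$. Then
\[
\sum_{i=1}^8n_{0i}=6d,\qquad\sum_{0\leq i<j\leq8}n_{ij}=9d,\qquad d_i=d+m_i-n_{0i}.
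\]
\end{lemma}

\begin{proof}
Let $\mathcal{V}$ be the rank $2$ bundle on $B$ with fibers $H^0(Y,F)$. It is the kernel of the surjection from the bundle of linear forms vanishing on $L$ onto the direct image of $N^\vee(H)$. The first of these bundles has degree $-d$. By \eqref{chern}, $N^\vee(H)$ has a filtration with quotients $H+d\varphi$ and $2H-2d\varphi$, whose direct images have degrees $3d$ and $-3d$. Thus $\deg\mathcal{V}=-d$.

On $\mathcal{E}$ we have $F=H+2\xi=-K_{\mathcal{E}/B}$, where $-\xi$ is the tautological subbundle of $N$. The curve $\sum_{i\geq1}p_i$ is the zero scheme of a section of $\mathcal{V}^\vee(F)$, so its class is $F^2+dF\varphi$. Put $e_i=H\cdot p_i$. From $H^3=H\xi^2=0$, $H^2\xi=d$ and $F|_\sigma=H+2d\varphi$ we obtain
\[
\sum e_i=4d+2d=6d,\qquad\sum n_{0i}=5d+d=6d.
\]

Along $p_i$ the bundle $-\xi$ is $T_{L_i}$, of degree $2e_i-d_i$. The number $n_{0i}$ counts the zeros of $T_{L_i}\to N/N_0$, so
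\[
n_{0i}=(2d-e_i)-(2e_i-d_i)=2d+d_i-3e_i.
\]
On a local family of smooth members, the base curve has the equation $\prod_j(t-t_j)=0$, where $t$ is a fiber coordinate. So the Jacobian of the pencil has exactly $m_i$ zeros along $p_i$. It is a section of $\det\mathcal{V}^\vee\otimes\oo(2F+K_{\mathcal{E}/B})$, hence
\[
m_i=d+F\cdot p_i=d+2d_i-3e_i.
\]
Subtracting gives the formula for $d_i$. Summing gives $\sum d_i=8d$ and $\sum m_i=6d$. So the sum of all $n_{ij}$ is $6d+3d$.
\end{proof}

\subsection{Heights}
By Lemma \ref{distinct}, over the geometric generic point of $B$ the pencil defines a rational elliptic surface $S$, which is the blow up of $\pp^2$ at nine distinct points. Its exceptional sections are $p_0,\dots,p_8$. The fibers are plane cubics that are smooth at the base points, so they are reduced. None is nodal, so the singular ones have type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$. Hence the $j$-invariant has no poles and is constant. There are two cases:
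\begin{itemize}
\item $j=1728$, and the singular fibers are four fibers of type $\mathrm{III}$;
\item $j=0$, and the singular fibers have type $\mathrm{II}$ or $\mathrm{IV}$.
\end{itemize}
The generic fiber has complex multiplication by a root of unity of order $4$ or $3$, respectively.

We use Shioda's theory of Mordell--Weil lattices \cite{Shi90}. With the opposite of the intersection form, $K_S^\perp/\mathbb{Z}K_S$ is the lattice $\mathrm{E}_8$. The differences $p_i-p_j$ span a sublattice $\mathrm{A}_8$ of index $3$. Put $\Lambda=\mathrm{E}_8\otimes\mathbb{R}$, with norm $|\cdot|$. From now on $p_i$ also denotes the vector $p_i-\frac19\sum_jp_j\in\Lambda$. There is an orthogonal decomposition
\begin{equation}\label{decomp}
\Lambda=M\oplus\bigoplus_kR_k,
\end{equation}
where $R_k$ is spanned by the components of the $k$-th reducible fiber, and $M$ is the Mordell--Weil group tensored with $\mathbb{R}$.

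\begin{lemma}\label{form}
There is a quadratic form $Q$ on $\Lambda$ with $Q(p_i-p_j)=n_{ij}$ that has the following properties. The decomposition \eqref{decomp} is $Q$-orthogonal, $Q|_{R_k}$ is a multiple of $|\cdot|^2$, and $Q|_M$ is invariant under complex multiplication.
\end{lemma}

\begin{proof}
The members of our pencils are parametrized by a $\pp^1$-bundle $\mathcal{P}\to B$. By Lemma \ref{ordinary}, the discriminant curve contains no fiber of $\mathcal{P}$. By Lemma \ref{distinct}, the total space of the family of members is smooth away from finitely many points of $\mathcal{P}$. Each reducible fiber of $S$ contains a line through three base points. So it is defined over $\mathbb{C}(B)$, and it gives a section $T_k\subset\mathcal{P}$.

Let $T\subset\mathcal{P}$ be a general very ample curve, of degree $m$ over $B$. Over $T$ we get a smooth relatively minimal elliptic surface, on which $p_i\cdot p_j=mn_{ij}$. Let $\chi$ be its holomorphic Euler characteristic. Its height pairing induces a quadratic form $\hat h$ on $M$, which is invariant under complex multiplication. Shioda's formula reads
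\[
\hat h(\mathrm{pr}_M(p_i-p_j))=2\chi+2mn_{ij}-\sum_k(T\cdot T_k)\,|\mathrm{pr}_{R_k}(p_i-p_j)|^2.
\]
So we may define $Q$ by $2mQ(v)=\hat h(\mathrm{pr}_Mv)-\chi|v|^2+\sum_k(T\cdot T_k)|\mathrm{pr}_{R_k}v|^2$.
\end{proof}

The form $Q$ need not be semi-definite, but it is non-negative on all $p_i-p_j$. Since $\sum p_j=0$, we have $\sum_jQ(p_i-p_j)=9Q(p_i)+\sum_jQ(p_j)$. So Lemma \ref{numbers} becomes
\begin{equation}\label{key}
\sum_{i=0}^8Q(p_i)=d,\qquad9Q(p_0)=5d,\qquad d_i=2d+9Q(p_i)-2Q(p_i-p_0).
\end{equation}

\begin{lemma}\label{j1728}
The case $j=1728$ does not occur.
\end{lemma}

\begin{proof}
Each of the four singular fibers contains a line through three base points. The sum $r_k$ of these three vectors is a root spanning $R_k$. The generic fiber has a point of order $2$, so the lattice spanned by the $r_k$ is not primitive in $\mathrm{E}_8$. This forces $r=\sum r_k$ to be divisible by $2$, which means that each base point lies on an even number of the lines. Hence the lines meet pairwise in six base points $p_{kl}$, and the three other base points $q_1,q_2,q_3$ lie on none of them. In terms of \eqref{decomp},
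\[
p_{kl}=w_{kl}+\tfrac12(r_k+r_l)-\tfrac16r,\qquad q_a=y_a-\tfrac16r.
\]
Here $w_{12}=w_{34}$, $w_{13}=w_{24}$ and $w_{14}=w_{23}$. We denote these vectors by $w_1,w_2,w_3$. The $w_a$ and the $y_a$ form equilateral triangles centered at $0$, with sides $1$ and $\sqrt2$. They span orthogonal planes $M'$ and $M''$, and $M=M'\oplus M''$.

The section $p_{12}-p_{34}$ is non-zero and torsion, so it does not vanish on any smooth fiber. Therefore $\sum Q(r_k)=4Q(p_{12}-p_{34})=0$. For $\{a,b,c\}=\{1,2,3\}$ put $\mu_a=Q(w_b-w_c)$ and $\nu_a=Q(y_b-y_c)$. These numbers are non-negative, since for example
\[
\nu_1=Q(q_2-q_3),\qquad2\mu_1=Q(p_{13}-p_{14})+Q(p_{13}-p_{23}).
\]
Put $\mu=\sum\mu_a$. The first equation of \eqref{key} gives $3d=2\mu+\nu_1+\nu_2+\nu_3$.

Up to renumbering, $p_0$ is $p_{12}$ or $q_1$. If $p_0=p_{12}$, then
\[
5d=9Q(p_0)=2\mu-3Q(p_{13}-p_{14})\leq3d,
\]
which is absurd. So $p_0=q_1$. Then $9Q(p_0)=2\nu_2+2\nu_3-\nu_1$, and \eqref{key} gives
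\begin{equation}\label{nu}
\nu_2+\nu_3=8\nu_1+10\mu.
\end{equation}

Let $\gamma$ be the complex multiplication on $M$. For a unit vector $y\in M''$, choose a unit vector $w\in M'$ orthogonal to $\gamma y$. Then $y,\gamma y,w,\gamma w$ is an orthonormal basis, so $Q(y)+Q(w)=\frac12\operatorname{tr}Q|_M$. Also $Q(w)=\frac13\sum\mu_a(1+2\cos2\theta_a)$, where $\theta_a$ is the angle between $w$ and $w_b-w_c$. So $-\mu/3\leq Q(w)\leq\mu$. Hence the values of $Q$ on two unit vectors of $M''$ differ by at most $\frac43\mu$, and $\nu_2,\nu_3\leq\nu_1+\frac83\mu$. Together with \eqref{nu}, this forces $\mu=\nu_1=\nu_2=\nu_3=0$. Thus $d=0$, a contradiction.
\end{proof}

\begin{lemma}\label{j0}
If $j=0$, then $d_i/d\in\{2,\frac23\}$ for all $i$.
\end{lemma}

\begin{proof}
The automorphism of order $3$ of $S$ fixes the zero section, so it acts trivially on each $R_k$. Compose it with a Coxeter element of the root system $\mathrm{A}_2$ in each $R_k$. We get an isometry $\gamma$ of $\mathrm{E}_8$ with $1+\gamma+\gamma^2=0$. It preserves $Q$ by Lemma \ref{form}.

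The lattice $\mathrm{A}_8\cap\gamma\mathrm{A}_8$ is $\gamma$-stable, and it is the kernel of a homomorphism $\mathrm{A}_8\to\mathbb{Z}/3$. So the nine points split into at most three classes, and the roots of this lattice are the differences within a class. The relation $1+\gamma+\gamma^2=0$ shows that $\gamma$ cannot permute orthogonal components of this root system. Thus it permutes the points of each class, with no fixed vector in the span of their differences. So a class has $1$ or $3$ points. Hence there are three classes of size $3$, and $\gamma$ rotates the plane spanned by the differences in each.

The centroids of the classes span the orthogonal complement of these three planes, which $\gamma$ rotates as well. So we may label the nine vectors as
\[
p_{a,i}=\gamma^au+\gamma^iv_a\quad(a,i\in\mathbb{Z}/3),\qquad p_0=u+v_0.
\]
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $Q$. Put $U=Q(u)$, $V_a=Q(v_a)$ and $\beta_i=2\langle u,\gamma^iv_0\rangle$. The first two equations of \eqref{key} give
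\begin{equation}\label{beta}
d=9U+3(V_0+V_1+V_2),\qquad3\beta_0=12U+2V_0+5(V_1+V_2).
\end{equation}

Differences within a class show that $V_a\geq0$. The average of $Q(p_{1,j}-p_{2,k})$ over $j,k$ is $W=3U+V_1+V_2\geq0$. For $a\neq0$, the average of $Q(p_{a,j}-p_{0,i})$ over $j$ is
\[
c_{a,i}=3U+V_0+V_a+\beta_i-\beta_{i-a}\geq0.
\]
Using $\beta_0+\beta_1+\beta_2=0$ and \eqref{beta}, we find
\[
c_{1,1}+c_{2,2}+2W+2V_1+2V_2=0.
\]
So all five terms vanish. This gives
\[
U=V_1=V_2=0,\qquad V_0=d/3,\qquad\beta_0=2d/9,\qquad\beta_1=\beta_2=-d/9.
\]

The non-negative numbers with averages $W$ and $c_{a,a}$ are all zero. From $Q(p_{1,j}-p_{2,k})=0$ and $\gamma$-invariance we get $\langle\gamma^jv_a,\gamma^iu\rangle=0$ for $a\neq0$ and all $i,j$. From $Q(p_{a,j}-p_{0,a})=0$ we then get $\langle\gamma^jv_a,\gamma^iv_0\rangle=0$. Hence for $a\neq0$ we have $Q(p_{a,j})=0$ and $Q(p_{a,j}-p_0)=c_{a,0}=2d/3$. For $i\neq0$ we have $Q(p_{0,i})=2d/9$ and $Q(p_{0,i}-p_0)=d$. The last equation of \eqref{key} gives the degrees $2d/3$ and $2d$, respectively.
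\end{proof}

\begin{proof}[Proof of Proposition \ref{g7}]
To an irreducible curve in $\mathcal{I}$ attach the ratio of the degrees of the families $L'$ and $L$ over it. Every such curve is traced by some pair $(L,L_i)$, for a suitable component of $\Gamma$. By Lemmas \ref{j1728} and \ref{j0}, the ratio is always $2$ or $2/3$. But exchanging $L$ and $L'$ inverts it. This is a contradiction.
\end{proof}

\section{Double covers of the quintic del Pezzo threefold}\label{sec-GM}

We use the following description of $V_5$, see \cite{MU83,FN89}. It is the locus of binary sextics $f$ whose fourth transvectant $(f,f)_4$ vanishes. The complement of the open $\mathrm{SL}_2$-orbit $O$ is the quadric section $\Sigma=\{(f,f)_6=0\}$. This surface is singular along the curve of sixth powers. It is the image of $\pp^1\times\pp^1$ under $(x,y)\mapsto x^5y$, where $x,y$ are linear forms, and this map is an embedding off the diagonal. Three distinct lines pass through each point of $O$.

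Let $[xy]$ be the determinant of $x$ and $y$. If $[xy]\neq0$, then the line $\ell_{xy}=\langle x^5y,xy^5\rangle$ lies on $V_5$ and has trivial normal bundle. It meets $\Sigma$ transversally at $x^5y$ and $xy^5$, and a torus acts transitively on its other points. As $y\to x$, it tends to the image of $\{x\}\times\pp^1$, which we call a \emph{tangent line}.

\begin{lemma}\label{tangent}
Let $S\subset V_5$ be a smooth quadric section. Then some line $\ell_{xy}\not\subset S$ is tangent to $S$ at a point of $O$.
\end{lemma}

\begin{proof}
Suppose not. Let $Q$ be a quadratic form defining $S$. Put $A=Q(x^5y)$ and $B=Q(x^5y,xy^5)$. These forms have bidegrees $(10,2)$ and $(6,6)$, and $A\neq0$ because $S\neq\Sigma$. A prime will denote the exchange of $x$ and $y$. The discriminant of $Q|_{\ell_{xy}}$ is $\Delta=B^2-AA'$. By assumption $\Delta\neq0$, and each of its irreducible factors other than $[xy]$ divides $AA'$, hence also $B$.

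Consider such a factor that divides $A$. It does not divide $A'$, since the K3 surface $S$ is not covered by lines. Its square does not divide $A$: otherwise $S$ would be tangent at $x^5y$ both to $\Sigma$ and to $\ell_{xy}$, and so would be singular. Hence it is a simple factor of $\Delta$. Let $G$ be the product of these factors. Then $G$ is square-free and coprime to $A/G$, the product $GG'$ divides $B$, and $\Delta=[xy]^kGG'$ up to a constant. Comparing degrees, we see that $k\geq6$ if $B\neq0$.

Assume first that $A(x,x)=0$ identically. Modulo the equations of $V_5$, we then have $Q(f)=\lambda((f,f)_2)+c(f,f)_6$, where $\lambda$ is a non-zero linear form on octics. One computes
\[
(x^5y,x^5y)_2=-50[xy]^2x^8,\qquad(x^5y,xy^5)_2=350[xy]^2x^4y^4,
\]
while the sixth transvectants are multiples of $[xy]^6$. Thus $B\neq0$ and $k=4$, a contradiction.

So $B(x,x)=A(x,x)\neq0$ and $k\geq6$. On the diagonal, $\Delta/[xy]^2$ is the discriminant of $Q$ on the tangent line, and it vanishes. Hence $A=A_0(x)G_0(x,y)^2$, where $G_0$ is linear in $y$, and $G=G(x)$ divides $A_0$.

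We claim that $k=6$. Take a general point of the curve $\{G_0=0\}\subset\Sigma$. Near it, the smooth surface $S$ has an equation $t^2+us=0$. Here $s$ defines $\Sigma$, $u$ is a unit, and $t$ restricts to a coordinate on the tangent line through the point. Let $\varepsilon=[xy]$, and let $\alpha,\beta$ be the coordinates on nearby lines $\ell_{xy}$ in the basis $x^5y$, $(xy^5-x^5y)/\varepsilon$. The form $(f,f)_6$ restricts to a non-zero multiple of $\varepsilon^4\beta(\varepsilon\alpha-\beta)$, and $\beta\neq0$ near our point. So $S$ cuts out $t^2+\varepsilon^4\cdot(\text{unit})=0$ on these lines. Thus $\Delta/\varepsilon^2$ vanishes to order $4$, and $k=6$.

Therefore $\deg G=6$ and $B=cG(x)G(y)$ for a constant $c\neq0$. On the diagonal, $cG^2=A_0G_0(x,x)^2$. So $G_0(x,x)^2$ divides the square-free form $G$, which is impossible.
\end{proof}

\begin{proposition}\label{GM}
Let $X\to V_5$ be the double cover branched in a smooth quadric section $S$. Then $\coreg_1(X)=0$.
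\end{proposition}

\begin{proof}
Let $\ell$ be a line as in Lemma \ref{tangent}, tangent to $S$ at $p\in O$. To be singular along $\ell$ imposes $2+4$ conditions on the $7$-dimensional space of linear forms. So there is a torus-invariant hyperplane section $T$ of $V_5$ that is singular along $\ell$. Its multiplicity along $\ell$ is $2$, since on the blow up of $\ell$ the class $H-E$ is nef and $(H-E)^2(H-3E)<0$. By invariance, the multiplicity at $p$ is also $2$.

The surface $T$ contains the two other lines through $p$, and their normal directions are distinct. So in local coordinates $T=\{uv=0\}$ and $\ell=\{u=v=0\}$. The threefold $X$ is given by $w^2=Q(u,v,t)$, where $Q(0,0,t)$ is $t^2$ times a unit. The preimage of $T$ is anti-canonical, and its form is a unit times $du\wedge dv\wedge dt/(uvw)$. The second residue is a unit times $dt/t$, so Lemma \ref{criterion} applies.
\end{proof}

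\section{Del Pezzo threefolds of degree $1$}\label{sec-V1}

Let $V$ and $V_P$ be as in Theorem \ref{main2}. The projection $V\dashrightarrow\pp^2$ is undefined at a single point $o$. For a line $\ell\subset\pp^2$, let $S_\ell\sim-\frac12K_V$ be its preimage. We use the same letter for a divisor and for its equation. Complements on $V_P$ correspond to complements on $V$ that have multiplicity at least $1$ along the fiber over $P$.

\subsection{Construction of complements}

\begin{lemma}\label{easy}
Both $V$ and $V_P$ have $\coreg_1\leq1$. If $f_4\neq0$, then both have $\coreg_1=0$.
\end{lemma}

\begin{proof}
Let $\ell_1$ be a general line through $P$, and let $\ell_2$ be a general line. Then $S_{\ell_1}+S_{\ell_2}$ is snc, which proves the first claim.

Suppose that no fiber is nodal. Then $f_4$ and $f_6$ vanish on the discriminant curve $4f_4^3+27f_6^2=0$. Since $V$ is smooth, $df_6\neq0$ along this curve. So the discriminant is twice a reduced sextic. This sextic divides $f_4$, hence $f_4=0$.

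Thus if $f_4\neq0$, there is a point of $\pp^2$ with a nodal fiber. Take two lines through it with $P\in\ell_1$, and apply Lemma \ref{criterion} to $S_{\ell_1}+S_{\ell_2}$.
\end{proof}

From now on $f_4=0$, and we write $f=f_6$.

\begin{lemma}\label{flex}
Let $\ell$ be an ordinary flex line. Then there is a surface $T=\{z=q\}$ such that $(V,S_\ell+\frac12T)$ is an lc Calabi--Yau pair of coregularity $0$.
\end{lemma}

\begin{proof}
Choose coordinates on $\ell$ so that $f|_\ell=t^3c(s,t)$ with $c(1,0)=1$. Take $q$ with $q|_\ell=-t(s+\alpha t)$, where $\alpha$ is general. The surface $S_\ell$ has du Val singularities. The curve $T|_{S_\ell}$ is given by $w^2=t^3(c-(s+\alpha t)^3)$. Away from the point $t=z=w=0$, it is smooth and misses the singular points of $S_\ell$.

Near that point, $(S_\ell,\frac12T|_{S_\ell})$ is a crepant double cover of the plane with the boundary
\[
\tfrac12\{(z^3+t^3c(1,t))(z+t+\alpha t^2)=0\}.
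\]
This curve has four smooth branches. Two are simply tangent, and all other pairs are transversal. Two blow ups resolve it, and both exceptional curves have coefficient $1$. So the surface pair is lc of coregularity $0$.

By inversion of adjunction, $(V,S_\ell+\frac12T)$ is lc near $S_\ell$. It is lc elsewhere because $T$ has at most double points. Its coregularity is $0$ by adjunction.
\end{proof}

\begin{remark}
For general $f$, the surface $S_\ell$ has one singular point, of type $\mathrm{D}_4$, and its elliptic fibration has singular fibers $\mathrm{I}_0^*+3\,\mathrm{II}$. Such surfaces are listed with coregularity $1$ in \cite[Theorem 1.5]{LT}, but the complement above shows that their coregularity is $0$. This can also be seen on the minimal resolution. There $z-q$ vanishes to order $2$ on the central curve, and to orders $2,1,1$ on the three others.
\end{remark}

\subsection{Valuations}
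Let $v$ be a real valuation of rational rank $n$ on the function field of a smooth projective $n$-fold. Its center is a point, and it is monomial on some model. It extends to rational $n$-forms, compatibly with finite field extensions. One has $v(dy_1\wedge\dots\wedge dy_n)\geq\sum v(y_i)$, with equality if the $v(y_i)$ are rationally independent. The log discrepancy $A(v)$ is the value of $v$ on a local volume form. Hence, for local coordinates $y_i$ at the center and a non-zero function $G$,
\begin{equation}\label{deriv}
v(\partial G/\partial y_i)>v(G)-A(v).
\end{equation}
In particular, $v(G)\geq kA(v)$ with $k\geq1$ implies that $G$ has multiplicity greater than $k$ at the center.

\begin{lemma}\label{plane}
Let $v_0$ be a valuation of rational rank $2$ on $\pp^2$. There is a line $\ell$ with the following property. If $G$ is a form with $v_0(G)\geq kA(v_0)$ and $\deg G\leq2k$, then $\ell^k$ divides $G$. If moreover $\deg G\leq k$, then $G=0$.
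\end{lemma}

\begin{proof}
Let $G\neq0$. The divisor $G/k$ has multiplicity $m>1$ at the center of $v_0$, which proves the last claim. Blow up the center. Let $\ell$ be the line whose strict transform $\tilde\ell$ passes through the new center. The log pullback of $G/k$ is $\beta\tilde\ell+\Delta$, where $\Delta$ is effective and does not contain $\tilde\ell$. We have $\Delta\cdot\tilde\ell=\deg G/k-1\leq1$. So $\tilde\ell+\Delta$ is lc near $\tilde\ell$ by inversion of adjunction. Since $v_0$ has non-positive log discrepancy for $\beta\tilde\ell+\Delta$, we get $\beta\geq1$.
\end{proof}

\subsection{Classification of $2$-complements}

\begin{proposition}\label{classify}
Let $D\in|-2K_V|$ be such that $(V,\frac12D)$ is lc of coregularity $0$. Then either $D=2\{z=q\}$ for a quadratic form $q$, or $D=\{\ell^2z+h=0\}$, where $\ell$ is an ordinary flex line and $h$ is a quartic form.
\end{proposition}

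\begin{proof}
Write $D=az^2+lw+qz+h$, where $a,l,q,h$ are forms in $x_0,x_1,x_2$ of degrees $0,1,2,4$. At a triple point on a log resolution, take a monomial valuation $v$ of rational rank $3$ with $v(D)=2A(v)$. Let $p\in V$ be its center. Then $D$ has multiplicity at least $3$ at $p$. The $x_i$ are local coordinates at $o$, so $p\neq o$ unless $a=l=0$.

The restriction $v_0$ of $v$ to $K=\mathbb{C}(\pp^2)$ has rational rank $2$. Put $A_0=A(v_0)$, and work in an affine chart of $\pp^2$ that contains the center of $v_0$. Extend $v$ to $\bar K(z)$. For some $\zeta\in\bar K$, the number $r=v(z-\zeta)$ is not in $v(\bar K^*)$. Then $v(z-\eta)=\min\{r,v(\zeta-\eta)\}$ for all $\eta\in\bar K$. Consequently,
\begin{equation}\label{dz}
v(\partial G/\partial z)\geq v(G)-r\qquad\text{for }G\in K[z].
\end{equation}
The form $(dx_1\wedge dx_2\wedge dz)^{\otimes2}/(w^2D)$ has divisor $-D$, so its value is $0$. This means that
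\begin{equation}\label{balance}
v\big((z^3+f)D\big)=2(A_0+r).
\end{equation}

\emph{Case 1: $a=l=0$.} Compare the coefficients of $r$ in \eqref{balance}. We see that exactly two roots $\eta$ of $(z^3+f)(qz+h)$ satisfy $v(\zeta-\eta)>r$. All differences of roots of $z^3+f$ have the same value $v(f)/3$, so if two of these roots satisfy the inequality, then all three do. Hence $q\neq0$, and the two roots are $-h/q$ and one root of $z^3+f$. Now \eqref{balance} gives
\[
A_0=\tfrac12v_0(q)+\tfrac13v_0(f).
\]
If the conic $q$ is reduced, the right hand side is at most $\frac56A_0$. So $q=\ell^2$, and $v_0$ has log discrepancy $0$ for the pair $(\pp^2,\ell+\frac13f)$.

Since $v_0$ has rational rank $2$, some log resolution of this pair has two intersecting curves of log discrepancy $0$. Blowing up a point of an snc model cannot create the first such pair of curves, so one is present on every log resolution. Over a point of contact of order $k$, the standard resolution has a chain of curves with log discrepancies $1-j/3$ for $1\leq j\leq k$. The line and the sextic, of log discrepancies $0$ and $2/3$, meet the last curve of the chain. So $k=3$ at some point.

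\emph{Case 2: $a\neq0$ and $l=0$.} Change the notation so that $D=(z-q)^2+h$. If $z(p)=w(p)=0$, then $z$ and $w$ are part of a system of local coordinates in which $D$ contains the term $z^2$. This contradicts the bound on the multiplicity. So $z^3+f$ or its $z$-derivative is a unit at $p$. Since $r\geq v(z)\geq0$, in both cases $v(z^3+f)\leq r$.

By \eqref{balance}, $v(D)\geq2A_0+r$. Applying \eqref{dz} twice, we get $v(z-q)\geq2A_0$ and $r\geq2A_0$. Hence $v_0(h)\geq4A_0$, and $h=0$ by Lemma \ref{plane}.

\emph{Case 3: $l\neq0$.} We show that the sextic is singular, so that this case does not occur. Let $\iota$ be the involution $w\mapsto-w$. First we find a polynomial $N\in K[z]$ of degree $3$ or $4$ such that
\begin{equation}\label{norm}
v(N)\geq2(A_0+r).
\end{equation}

Suppose that $l$ does not divide $D$. Put $N=D\cdot\iota D=(az^2+qz+h)^2-l^2(z^3+f)$. We claim that $v(l)\geq v(w)$. This is clear if $w(p)\neq0$. Otherwise, complete $w$ to local coordinates by $\iota$-invariant functions. Then $\partial D/\partial w\equiv l\bmod w$, and $v(\partial D/\partial w)>A(v)>v(w)$ by \eqref{deriv}, which proves the claim. Thus $v(\iota D)=v(D-2lw)\geq2v(w)$, and \eqref{norm} follows from \eqref{balance}.

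Suppose that $D=lD'$. Put $N=D\cdot\iota D'$. The singularities $w^2=z^3+t^k$, $k\leq6$, of $S_l$ are lc, so $v(l)\leq A(v)$. Hence $v(D')\geq A(v)$, and $D'$ is singular at $p$. As above, $w(p)=0$ would give $\partial D'/\partial w\equiv1\bmod w$. So $w(p)\neq0$, and \eqref{norm} follows again.

For a quartic $\sum c_kz^k$, consider the classical invariants
\[
I=12c_4c_0-3c_3c_1+c_2^2,\qquad J=72c_4c_2c_0+9c_3c_2c_1-27c_4c_1^2-27c_3^2c_0-2c_2^3.
\]
For $N$ they are forms in $x_0,x_1,x_2$ of degrees at most $8$ and $12$. They do not change when $c_k$ is replaced by the $k$-th Taylor coefficient of $N$ at $z$. By \eqref{dz} and \eqref{norm}, this coefficient has value at least $2A_0+(2-k)r$. Hence $v_0(I)\geq4A_0$ and $v_0(J)\geq6A_0$. By Lemma \ref{plane}, there is a line $\ell$ such that
\[
\ell^4\mid I,\qquad\ell^6\mid J.
\]
All congruences below take place at the generic point of $\ell$.

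\emph{Case 3a: $a=0$.} If $l\nmid D$, then
\[
I=q^4+6l^2qh,\qquad J=-2q^6-18l^2q^3h-27l^4(h^2-l^2f).
\]
Here $\ell=l$ would give $l\mid q$ and $l\mid h$, so $\ell\neq l$. Thus, whether or not $l$ divides $D$, the fractions $q'=q/l$ and $h'=h/l$ are regular along $\ell$.

Write $z^3+f-(q'z+h')^2=y^3+b_1y+b_0$, where $y=z-\theta$. Up to constants, $I=c^2b_1$ and $J=c^3b_0$, where $c=l^2$ if $l\nmid D$ and $c=l$ otherwise. So $b_1\equiv b_0\equiv0\bmod\ell^2$, that is,
\[
q'^2\equiv3\theta,\qquad-2q'h'\equiv3\theta^2,\qquad f\equiv h'^2-\theta^3\pmod{\ell^2}.
\]
If $q'$ is a unit, then $f\equiv-q'^6/108$. Otherwise $f\equiv h'^2$. So up to a constant $f\equiv G^k$, where $(G,k)$ is $(q',6)$ or $(h',2)$.

The restriction $G|_\ell$ is a polynomial, since its power is. So $G=m+\ell n/l$ for some forms $m,n$ with $\deg m=6/k$, where we take $n=0$ if $l\mid D$. Then $f=m^k+\ell f_5$, where $f_5|_\ell=km^{k-1}n/l$. Since $\deg m^{k-1}\geq3$, the form $f_5$ vanishes at some zero of $m|_\ell$. The sextic is singular at this point.

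\emph{Case 3b: $a=1$.} Write $N=y^4+b_2y^2+b_1y+b_0$, where $y=z-\theta_0$ and $\theta_0=(l^2-2q)/4$. Then
\[
I=12b_0+b_2^2,\qquad J=6b_2I-8b_2^3-27b_1^2.
\]
If $b_2$ is a unit, then $N\equiv(y-\delta)^3(y+3\delta)\bmod\ell^4$, where $\delta=-3b_1/(4b_2)$ is a unit. Otherwise $\ell^5\mid8b_2^3+27b_1^2$, which gives $\ell^2\mid b_2$, $\ell^3\mid b_1$ and $\ell^4\mid b_0$. In both cases $N$ is divisible modulo $\ell^2$ by $(z-\theta)^3$ for some $\theta$.

Assume that $\ell=l$. Then $N$ is a square modulo $l$, so the second alternative holds. Put $\kappa=\theta_0^2+q\theta_0+h$. We have $b_2\equiv2\kappa\bmod l^2$ and $b_0=\kappa^2-l^2(\theta_0^3+f)$. Hence $l^2\mid\theta_0^3+f$, and the sextic is singular where $l=\theta_0=0$.

Assume that $\ell\neq l$, and dehomogenize by setting $l=1$. Write $z^2+qz+h=(z-\theta)^2+\beta(z-\theta)+\kappa$. Then
\[
\kappa^2\equiv\theta^3+f,\qquad2\beta\kappa\equiv3\theta^2,\qquad\beta^2+2\kappa\equiv3\theta\pmod{\ell^2}.
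\]
Here $\beta$ is a unit, since otherwise $\ell\mid f$. Put $\tau=\theta/\beta$. Solving, we get $\beta\equiv3\tau(1-\tau)$ and
\[
q\equiv\Phi(\tau)=3\tau(1-\tau)(1-2\tau),\qquad f\equiv\Psi(\tau)=\tfrac{27}4\tau^6(1-\tau)^2(4\tau-1).
\]
The function $q|_\ell$ has degree at most $2$ and $\Phi$ is cubic, so $\tau|_\ell$ is a constant $\tau_0$. Moreover, $\Psi'=-\frac{27}2\tau^5(1-\tau)\Phi'$. Expanding to first order at $\tau_0$ and homogenizing, we get
\[
f\equiv\Psi(\tau_0)l^6+cl^4\big(q-\Phi(\tau_0)l^2\big)\pmod{\ell^2}
\]
for a constant $c$. So the sextic is singular where $l=\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{easy} we may assume that $f_4=0$. The surface $T=\{z=q\}$ is the double plane $w^2=q^3+f$. It is normal, since a multiple component of $q^3+f$ would meet the conic $q$ at a singular point of the sextic. If $(V,T)$ is lc of coregularity $0$, then $T$ has a cusp by adjunction. The converse follows from Lemma \ref{criterion}.

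Now apply Proposition \ref{classify}. A divisor $\ell^2z+h$ is never divisible by $2$, and this gives (1). The surface $T$ contains no fiber, and $\ell^2z+h$ contains the fiber over $P$ only if $P\in\ell$. So (2) and (3) follow from Theorem \ref{ffmp} and Lemma \ref{flex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Put $G=q^3+f$. A cusp of the double plane $w^2=G$ lies over a non-simple singular point of the curve $G$. At such a point, either $G$ has multiplicity at least $4$, or it has order at least $6$ for the weights $(1,2)$ in suitable affine coordinates. The sextic forms with such points form families of dimensions at most $18+2$ and $16+3$. Adding the $6$ parameters of $q$ gives less than $28$. So $\coreg_1(V)=1$ for general $f$. A general sextic has ordinary flexes, hence $\coreg(V)=0$.

Let $f$ be the Fermat sextic. All its flexes have contact order $6$, so it remains to exclude cusps. Suppose that $G$ has multiplicity at least $3$ at a point $(a_0:a_1:a_2)$. Then $f$ does not vanish there, and $-q$ is the $2$-jet of a cube root of $f$.

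If some $a_i=0$, then locally $G=t^k+y^6$ with $k\geq3$. The double plane is simple elliptic for $k=3$, and it is not lc for $k>3$.

Otherwise put $c_i=a_i^6$, scaled so that $\sum c_i=1$. Use the affine chart $x_i=a_i(1+s_i)$, $\sum c_is_i=0$, and put $\mu_k=\sum c_is_i^k$. Then $q^3=-(1+5\mu_2)^3$ and
\[
G=20\mu_3+(15\mu_4-75\mu_2^2)+\dots
\]
The forms $s_i$ are pairwise independent, so $\mu_3\neq0$. If $\mu_3$ is not a cube, the singularity has type $\mathrm{D}_n$. If it is a cube vanishing on a vector $(\sigma_i)\neq0$, then $\sum c_i\sigma_i^2s_i=0$ identically. So we may assume that all $\sigma_i^2=1$. The quartic term takes the value $-60$ on this vector, and the singularity has type $\mathrm{E}_6$.

Thus there are no cusps, and $\coreg(V)=\coreg(V_P)=1$ by Theorem \ref{main2}.
\end{proof}

\section{The table}\label{sec-table}

Each row applies to all smooth threefolds of the indicated kind. All members of the $92$ families other than $1.1$--$1.11$, $2.1$ and $10.1$ have coregularity $0$ by \cite{ALP}.

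\begin{center}\small
\begin{tabular}{|c|c|p{6.6cm}|l|}
\hline Family & $-K_X^3$ & Coregularity & Proof\\
\hline $1.5$ & $10$ & $0$ for double covers of $V_5$ & Proposition \ref{GM}\\
\hline $1.6$ & $12$ & $0$ & Proposition \ref{g7}\\
\hline $1.7$ & $14$ & $0$ & Proposition \ref{g8}\\
\hline $1.8$--$1.10$ & $16,18,22$ & $0$ & \cite{AFMY}, Proposition \ref{g8}\\
\hline $1.11$ & $8$ & $1$ if $f_4=0$, there is no ordinary flex line, and no surface $w^2=q^3+f_6$ has a cusp; otherwise $0$ & Theorem \ref{main2}\\
\hline $2.1$ & $4$ & $1$ if $f_4=0$ and $P$ lies on no ordinary flex line; otherwise $0$ & Theorem \ref{main2}\\
\hline $10.1$ & $6$ & $1$ if the del Pezzo factor has no nodal anti-canonical curve; otherwise $0$ & \cite[\S2]{ALP}\\
\hline
\end{tabular}
\end{center}

\end{document}
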